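\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\def\T{\mathbb T}\def\P{\mathbf P}\def\E{\mathbf E}
\def\p{\mathbb P}\def\e{\mathbb E}\def\en{\mathcal E}
\def\hp{\widehat{\mathbb P}}\def\he{\widehat{\mathbb E}}
\def\pa{\overleftarrow}\def\MV{\overline V}\def\MS{\overline S}
\def\rk{\operatorname{rk}}\def\eps{\varepsilon}
\def\sz{\mathsf z}\def\st{\mathsf t}\def\sbb{\mathsf b}
\def\sR{\mathsf R}\def\sT{\mathsf T}\def\sm{\mathsf m}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{\bf Almost sure range of the slow random walk\\ on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study the randomly biased walk on a Galton-Watson tree whose potential is a
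branching random walk in the boundary case, with finite variance. Under exponential
moments, Andreoletti and Chen proved a weak law at scale $n/\log n$ for the number $R_n$
of vertices visited in $n$ steps. We prove the strong law, express its constant through
a single one-dimensional random walk, and show that this strong law holds if and only if
an $L\log^2L$ condition is satisfied. The return times to the root obey no strong law.
The proof instead compares the range directly with time, by means of edge local times.

\section{Introduction}

Let $\en=(V(x),x\in\T)$ be a real branching random walk, indexed by its genealogical
tree $\T$ and started from $V(\phi)=0$. A vertex may have infinitely many children. We
write $|x|$ for the generation of $x$, $\pa x$ for its parent, and $y\le x$ if $y$ is $x$
or an ancestor of $x$. Set
\[
A(y):=V(y)-V(\pa y),\quad a_y:=e^{-A(y)},\quad Y_x:=\sum_{\pa y=x}a_y,\quad
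Y:=Y_\phi,\quad \MV(x):=\max_{y\le x}V(y).
\]
Given $\en$, the walk $(X_n)$ starts at $\phi$. From $x$ it jumps to $\pa x$ with
probability $1/(1+Y_x)$ and to a child $y$ with probability $a_y/(1+Y_x)$. The extra
vertex $\pa\phi\notin\T$ is reflecting. The law of the environment is $\P$, the quenched
and annealed laws are $\p^\en$ and $\p$, and a star denotes conditioning on the survival
of $\T$. Throughout the paper we assume
\begin{equation}\label{H1}
\E[Y]=1,\qquad \E\Big[\sum_{|x|=1}V(x)e^{-V(x)}\Big]=0,\qquad
\sigma^2:=\E\Big[\sum_{|x|=1}V(x)^2e^{-V(x)}\Big]\in(0,\infty).
\end{equation}
Then $\T$ is supercritical. The walk is recurrent (see \cite{LP}), because the total
conductance $\sum_{|x|=l}e^{-V(x)}$ of generation $l$ tends to $0$ almost surely
\cite{Ly}. Our only other hypothesis is
\begin{equation}\label{H2}
\E\big[Y(\log_+Y)^2\big]<\infty .
\end{equation}
Under \eqref{H1}, this is exactly the condition for the derivative martingale
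$D_l:=\sum_{|x|=l}V(x)e^{-V(x)}$ to have a positive limit $D_\infty$ on survival; see
\cite{Ch15} and Section \ref{sec3}.

This is the slow regime of the walk. Under exponential moments, $\max_{i\le n}|X_i|$ is
almost surely equivalent to a multiple of $(\log n)^3$ (Faraud, Hu and Shi \cite{FHS}),
and $|X_n|/(\log n)^2$ converges in law (Hu and Shi \cite{HS}). Let $R_n$ be the number
of vertices of $\T$ visited up to time $n$, and let $T_j$ be the time of the $j$-th visit
to $\pa\phi$. Andreoletti and Chen \cite{AC} proved that
\begin{equation}\label{weak}
\frac{\log n}{n}R_n\longrightarrow\frac{\sigma^2\Lambda}4\qquad
\text{in $\p^*$-probability},
\end{equation}
assuming that $\sum_{|x|=1}(e^{-(1+\theta)V(x)}+e^{\theta V(x)})$ is integrable for some
$\theta>0$ and that $\sum_{|x|=1}(1+|V(x)|)e^{-V(x)}$ is square integrable. Their constant
$\Lambda$ involves an integral of functionals of two Brownian meanders and a series over a
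conditioned random walk. Their proof combines a weak law for $R_{T_j}/j$ with the weak law
for $T_j/(j\log j)$ from \cite{HS}. Later work treats the edges visited polynomially often
\cite{AD,Ch22} and ranges with constraints on the potential \cite{AK}, again in
probability. To our knowledge, \eqref{weak} has remained the best result on $R_n$ itself.

\subsection{Almost sure results}

Let $(S_l)$ be the random walk started at $0$ with
$\E f(S_1)=\E\sum_{|x|=1}e^{-V(x)}f(V(x))$. It is centered, with variance $\sigma^2$.
Define
\begin{equation}\label{kappa}
\kappa:=\sigma\sqrt{\frac\pi8}\ \lim_{l\to\infty}\sqrt l\ 
\E\Big[\Big(\sum_{i=0}^le^{-S_i}\Big)^{-1}\Big].
\end{equation}
The expectation is the survival probability of a critical branching process in random
environment, as in Kozlov \cite{Koz}. Lemma \ref{chain} shows that, under \eqref{H1}
alone, the limit exists and $0<\kappa<\sigma^2/4$.

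\begin{theo}\label{main}
Assume \eqref{H1} and \eqref{H2}. Then
\begin{equation}\label{strong}
\lim_{n\to\infty}\frac{\log n}{n}R_n=\kappa\qquad\p^*\text{-a.s.}
\end{equation}
\end{theo}

In particular, the constant in \eqref{weak} is $\Lambda=4\kappa/\sigma^2\in(0,1)$. The
next result shows that \eqref{H2} cannot be weakened.

\begin{theo}\label{converse}
Assume \eqref{H1}, and suppose that \eqref{H2} fails. Then $\p^*$-a.s.,
\[
\liminf_{n\to\infty}\frac{\log n}{n}R_n=0\qquad\text{or}\qquad
\limsup_{n\to\infty}\frac{\log n}{n}R_n\ge2\kappa .
\]
Thus, under \eqref{H1}, the strong law \eqref{strong} is equivalent to \eqref{H2}.
\end{theo}

We do not determine the typical size of $R_n$ when \eqref{H2} fails. Neither of the two
weak laws behind \eqref{weak} can be made almost sure:

\begin{prop}\label{nostrong}
Under \eqref{H1} and \eqref{H2},
$\limsup_j T_j/(j\log j)=\limsup_jR_{T_j}/j=\infty$, $\p^*$-a.s.
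\end{prop}

\subsection{The point of view of edge local times}

A \emph{descent} is a step from a vertex to one of its children. The start at $\phi$
counts as a descent from $\pa\phi$ at time $0$. Let $N_x(n)$ be the number of descents into
$x$ up to time $n$.

Write $\Gamma_k$ for a gamma variable of shape $k$, with $\Gamma_0=0$, and $\Pi(t)$ for a
Poisson variable of mean $t$. Let $P$ be the Markov kernel on $\{1,2,\dots\}$ for which
$P(k,\cdot)$ is the law of $1+\Pi(e^{-S_1}\Gamma_{k+1})$, all ingredients being
independent. Put
\[
\ell(k):=\sum_{1\le i<k}\frac1i\in[\log k,\,1+\log k],\qquad d:=P\ell-\ell .
\]
By Lemma \ref{chain}, $P$ has a unique invariant measure $\nu$ such that
$\nu(d)=\sigma^2/2$, and $\kappa=\frac12\sum_i\nu(i)/i$. Theorem \ref{main} is therefore
the case $k=1$ of the following result.

\begin{theo}\label{profile}
Assume \eqref{H1} and \eqref{H2}. For every $k\ge1$,
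\[
\lim_{n\to\infty}\frac{\log n}n\,\#\{x\in\T:N_x(n)\ge k\}
=\frac12\sum_{i\ge k}\frac{\nu(i)}i\qquad\p^*\text{-a.s.}
\]
\end{theo}

\begin{rem}\label{example}
On the binary tree, let the transition probabilities to the parent and to the two children
have the Dirichlet law with parameters $(3,1,1)$. Then $\nu(k)=k/((k+1)(k+2))$, and
$R_n\sim n/(4\log n)$ almost surely. The computation is in Appendix \ref{A1}.
\end{rem}

\subsection{Sketch of proofs and organization of the paper}

At the times $T_j$, the edge local times form a multi-type Galton-Watson tree. This idea
goes back to Kesten, Kozlov and Spitzer \cite{KKS}. On trees it was developed by
A\"id\'ekon and de Raph\'elis \cite{AdR} and by de Raph\'elis \cite{dR}, from whom we take
the kernel $P$ and the decomposition at vertices of local time $1$. We also use the
barrier of \cite{HS}.

Let $\mu(k)$ be the number of descents made along edges of local time $k$. The branching
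structure makes $\mu$ almost invariant for $P$. We test this invariance against
$(s-\ell)_+^2$, with $s$ close to $\log n$, and obtain
\[
\sigma^2\times(\text{total mass of }\mu)\approx2\mu(d)\log n .
\]
The total mass is about $n/2$. So this relation fixes the multiple of $\nu$ to which $\mu$
is close, without reference to the local time at the root. By monotonicity it suffices to
work at a set of times of density one, and such times can be counted by an exact formula.
Large families of children are handled by a maximal inequality. If \eqref{H2} fails, then
infinitely often one large family starts a forest of independent excursions that outweighs
the whole past. In such a forest the ratio of range to time is at least doubled.

\emph{Section \ref{sec2}} states the intermediate results and deduces the theorems.
\emph{Section \ref{sec3}} gives a lower bound for $T_j$. \emph{Section \ref{sec4}} proves
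the truncation and invariance estimates, and \emph{Section \ref{sec5}} the estimates
behind Theorem \ref{converse}. The \emph{Appendix} deals with the kernel $P$ and with
one-dimensional random walks.

The letters $c,C$ denote positive constants whose values may vary. The letter $\rho$
always runs over the powers of $2$.

\section{Proof of the theorems}\label{sec2}

\subsection{Edge local times and their truncations}

Let $H_x:=\sum_{y\le x}e^{V(y)-V(x)}$. The gambler's ruin formula gives
\begin{equation}\label{geom}
\p^\en(N_x(T_1)=k)=e^{-V(x)}H_x^{-2}(1-1/H_x)^{k-1},\qquad k\ge1 .
\end{equation}
So $x$ is visited before $T_1$ with probability at most $e^{-\MV(x)}$, and
\begin{equation}\label{moments}
\e^\en[N_x(T_j)]=je^{-V(x)},\qquad
\operatorname{Var}^\en(N_x(T_j))\le2je^{-V(x)}H_x .
\end{equation}
We shall use the maximal inequality for nonnegative i.i.d.\ variables:
\begin{equation}\label{max}
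\operatorname{Prob}\Big(\sup_{j\ge1}\frac{O_1+\dots+O_j}j>t\Big)
\le\frac{\operatorname E[O_1]}t .
\end{equation}

Call $N_x:=N_x(T_k)$ the \emph{type} of $x$. Given $\en$ and $N_x$, the children $y$ of $x$
have types $\Pi(a_y\Gamma_{N_x})$, with a common gamma variable and conditionally
independent Poisson variables. Under $\p$, the vertices of positive type, marked by their
displacements, thus form a multi-type Galton-Watson tree with root type $k$
\cite{AdR,dR}. We denote its law by $\p_k$.

The law $\hp_k$ carries a spine $w_0=\phi,w_1,\dots$, with types
$\eta_0=k,\eta_1,\dots$. The displacements of the children of $w_l$ have their usual law
biased by $Y$. Among these children, $w_{l+1}$ is chosen with probability proportional to
$a_y$. Their types are $\Pi(a_y\Gamma_{\eta_l+1})+\ind{y=w_{l+1}}$, and those off the spine
start independent unbiased trees. Size-biasing the Poisson and gamma laws gives the
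many-to-one formula
\begin{equation}\label{m2o}
\e_k\Big[\sum_{|x|=l}N_xF(x,\text{tree})\Big]=k\,\he_k\big[F(w_l,\text{tree})\big],
\qquad F\ge0,
\end{equation}
where the spine is stopped at $w_l$. The process $(\eta_l)$ is a Markov chain with kernel
$P$. The process $V(w_l)$ has the law of $S_l$, and we denote it by $S_l$ too. Set
\[
\Delta:=\ell(\eta_1)-\ell(\eta_0),\qquad v(k):=\he_k[\Delta^2],
\]
\[
\zeta:=\min\{l\ge1:\eta_l=1\},\qquad
\zeta_s:=\zeta\wedge\min\{l\ge0:\ell(\eta_l)>s\}.
\]

\begin{lem}\label{chain}
Assume \eqref{H1}.
\begin{enumerate}
\item[(i)] We have $1/k<d(k)\le\gamma(\ell(k))$ for a decreasing function $\gamma$ that is
integrable on $[0,\infty)$.
\item[(ii)] We have $\he_k[e^{|\Delta|}\mid S_1]\le Ce^{|S_1|}$. Under $\hp_k$, $k\ge1$,
the variables $\Delta^2$ are uniformly integrable, and $\Delta$ converges in law to $-S_1$
as $k\to\infty$. In particular $v(k)\to\sigma^2$.
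\item[(iii)] The kernel $P$ is irreducible and recurrent, and $d$ is integrable for its
invariant measures. If $\nu$ is the one with $\nu(d)=\sigma^2/2$, then the limit
\eqref{kappa} exists and $\kappa=\frac12\sum_i\nu(i)/i<\sigma^2/4$.
\item[(iv)] For $k,s\ge1$,
\[
\hp_k(\zeta_s<\zeta)\le C\frac{1+\ell(k)}s,\qquad
\he_k[\zeta_s]\le C(1+\ell(k))s,\qquad \he_1[\zeta_s]\ge cs .
\]
Moreover $\he_1[\zeta_s]\le(1+o(1))\,s/(2\nu(1))$ as $s\to\infty$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{A1}. The next result is proved in Section \ref{sec3}.

\begin{prop}\label{root}
Under \eqref{H1} and \eqref{H2}, $\liminf_jT_j/(j\log j)>0$, $\p^*$-a.s.
\end{prop}

Order each family of children by decreasing $a_y$, breaking ties by label. Let $\rk(y)$ be
the rank of $y$ in its family, and let $J:=\rk(w_1)$. Since $\rk(y)a_y\le Y_{\pa y}$, we
have $\log J\le\log_+Y+|S_1|$. Hence \eqref{H1} and \eqref{H2} imply
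\begin{equation}\label{rank}
\he[(\log J)^2]<\infty .
\end{equation}

Let $\theta_m$ be the time of the $m$-th descent, so that $\sum_xN_x(\theta_m)=m$ and
$\theta_m=2m-|X_{\theta_m}|-2$. Put $r:=\lceil\log m\rceil$ and define
\[
\mu(k)=\mu_m(k):=k\cdot\#\{x\in\T:\ x\not\le X_{\theta_m},\ N_x(\theta_m)=k\},\qquad
h_s(k):=(s-\ell(k))_+^2 .
\]
The following two lemmas are proved in Section \ref{sec4}.

\begin{lem}\label{trunc}
Assume \eqref{H1} and \eqref{H2}. Then $\p^*$-a.s., $|X_{\theta_m}|\le r^4$ for all large
$m$, and, writing $N_x=N_x(\theta_m)$,
\begin{align}
\sum_xN_x\ind{\log N_x>r-\frac32r^{1/4}}&=o(m),\label{top}\\
\sum_{x\ne\phi}N_x\ind{\rk(x)>e^{\eps r}}&=o(m/r^2)\quad\text{for every }\eps>0 .
\label{exc}
\end{align}
\end{lem}

\begin{lem}\label{balance}
Assume \eqref{H1} and \eqref{H2}. Then $\p^*$-a.s., there is a set $\mathcal M$ of integers
of density one such that, as $m\to\infty$ in $\mathcal M$,
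\begin{align}
\mu(Ph_s-h_s)&\le o(ms/r)&&\text{uniformly in the integers }1\le s\le r-r^{1/4},
\label{B1}\\
\mu(h_s-Ph_s)&\le o(m)&&\text{for }s=\lfloor(1-\eps)r\rfloor,\text{ for each }
\eps\in(0,1),\label{B2}\\
\mu P(k)-\mu(k)&\le o(m/r)&&\text{for each }k.\label{B3}
\end{align}
\end{lem}

\subsection{Convergence of $R_n$: proofs of Theorems \ref{main} and \ref{profile}}

Fix a realization for which Lemmas \ref{trunc} and \ref{balance} hold. Let $m\to\infty$ in
$\mathcal M$ and put $\lambda:=(r/m)\mu$. By Taylor's formula,
\begin{equation}\label{taylor}
Ph_s-h_s=q_s-2(s-\ell)_+\,d,\qquad 0\le q_s\le v,
\end{equation}
and $q_s(k)\ge\he_k[\Delta^2;\Delta\le s-\ell(k)]$ if $\ell(k)\le s$. Let
$\delta\in(0,\sigma^2)$. By Lemma \ref{chain}(ii), there is $b=b(\delta)$ such that
\[
v\le\sigma^2+\delta\ \text{ on }\{\ell\ge b\},\qquad
q_s\ge\sigma^2-\delta\ \text{ on }\{b\le\ell\le s-b\}.
\]
Also $d\ge e^{-\ell}$, so $\mu(\ell<b)\le e^b\mu(d\ind{\ell\le t})$ for every $t\ge b$.

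\emph{Upper bound.} For $t\ge b$ and $s=\lfloor(1-\eps)r\rfloor$, \eqref{B2} and
\eqref{taylor} give
\[
\big(2(s-t)-Ce^b\big)\,\mu(d\ind{\ell\le t})\le(\sigma^2+\delta+o(1))\,m .
\]
Since $\delta$ and $\eps$ are arbitrary,
\begin{equation}\label{upper}
\limsup\lambda(d\ind{\ell\le t})\le\sigma^2/2\qquad\text{for every }t.
\end{equation}

\emph{Tails.} By \eqref{B1} and \eqref{taylor}, uniformly in $1\le s\le r-r^{1/4}$,
\begin{equation}\label{dens}
(\sigma^2-\delta)\,\lambda(b\le\ell\le s-b)\le2s\lambda(d)+o(s).
\end{equation}
Take $\delta=\sigma^2/2$ and recall that $\lambda$ has mass at most $r$. For large $m$ we
get $\lambda(\ell\le t)\le Ct(1+\lambda(d))$ for all $t\ge1$. By Lemma \ref{chain}(i),
\[
\lambda(d\ind{\ell>t})\le\sum_{i\ge0}\gamma(2^it)\,\lambda(\ell\le2^{i+1}t)
\le C(1+\lambda(d))\int_{t/2}^\infty\gamma .
\]
Together with \eqref{upper}, this shows that $\lambda(d)$ is bounded and that
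\begin{equation}\label{tight}
\lim_{t\to\infty}\limsup\lambda(d\ind{\ell>t})=0 .
\end{equation}

\emph{Lower bound.} Take $s=\lfloor r-r^{1/4}\rfloor$. By \eqref{top} and the bound
$|X_{\theta_m}|\le r^4$, the vertices $x\le X_{\theta_m}$ account for $o(m)$ descents, and
$\mu(\ell\le s-b)\sim m$. Since $\lambda(\ell<b)$ is bounded, \eqref{dens} yields
$\liminf\lambda(d)\ge(\sigma^2-\delta)/2$ for every $\delta$.

\emph{Conclusion.} Let $\lambda_\infty$ be a pointwise subsequential limit of $\lambda$.
The three steps above give $\lambda_\infty(d)=\sigma^2/2$. By \eqref{B3} and Fatou's lemma,
$\lambda_\infty P\le\lambda_\infty$. For an irreducible recurrent kernel, every such
measure is invariant, so $\lambda_\infty=\nu$. As $1/i\le d(i)$, \eqref{tight} gives
\[
\frac rm\,\#\{x:N_x(\theta_m)\ge k\}=\sum_{i\ge k}\frac{\lambda(i)}i+O(r^5/m)
\longrightarrow\sum_{i\ge k}\frac{\nu(i)}i .
\]
The count is nondecreasing in $m$ and $\mathcal M$ has density one, so the convergence holds
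along all integers. Finally, $\theta_m\sim2m$ and the count is constant between descents.
\qed

\subsection{Blocks: proofs of Theorem \ref{converse} and Proposition \ref{nostrong}}

Under $\p_k$, the \emph{block} consists of the root and of the vertices $x$ such that
$N_y\ge2$ for all $\phi\ne y\le x$. Its \emph{exits} are the children of type $1$ of its
vertices. Let $\sbb$ be the number of vertices of the block, $\st$ the sum of their types,
and $\sz$ the number of exits. By \eqref{m2o} and recurrence,
\begin{equation}\label{blockmeans}
\e_k[\sz]=k,\qquad \e_1[\sbb]=\he_1\Big[\sum_{l<\zeta}\frac1{\eta_l}\Big]
=\frac{2\kappa}{\nu(1)} .
\end{equation}
For $y\ge1$ put
\[
\chi(y):=\e_1[\sz\min(1,\sz/y)],\qquad w(y):=y/\chi(y),\qquad w(0):=0 .
\]
The function $\chi$ is nonincreasing and $w$ is increasing. The next two lemmas are proved
in Section \ref{sec5}.

\begin{lem}\label{forest}
Assume \eqref{H1}. Let $\sR$ be the number of vertices and $\sT$ the sum of the types in $y$
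independent trees of law $\p_1$. For each $\delta>0$ there is $c_\delta>0$ such that, for
all large $y$, with probability at least $c_\delta$,
\begin{equation}\label{success}
\sR\ge c_\delta w(y)\qquad\text{and}\qquad \sT\le\frac{1+\delta}{4\kappa}\,\sR\log\sR .
\end{equation}
\end{lem}

\begin{lem}\label{giant}
If \eqref{H1} holds and \eqref{H2} fails, then
$\e_1[w(\sz);\ \sz\ge1,\ \st\le\delta w(\sz)\log\sz]=\infty$ for every $\delta>0$.
\end{lem}

An excursion from $x$ runs from a descent into $x$ to the next jump to $\pa x$. Let
$x^1:=\phi$, and let $x^{i+1}$ be the first new vertex visited after the end of the first
excursion from $x^i$. When $x^i$ is discovered, the environment below it is independent of
the past. Hence, under $\p$, the first excursions from $x^1,x^2,\dots$ are i.i.d., and their
local times have law $\p_1$. Every visited vertex is discovered during exactly one of them.
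If new vertices run out, which does not happen on survival, we extend the sequence by
independent copies.

Split each of these excursions into blocks rooted at its vertices of type $1$. List all the
blocks in the order in which their roots are discovered. This is a depth-first order, and
the next root is determined by the paths of the walk in the blocks already listed. So the
resulting triples $(\sbb_i,\st_i,\sz_i)$ are i.i.d., with the law they have under $\p_1$.

\begin{proof}[Proof of Theorem \ref{converse}]
Fix $\delta>0$ and an integer $K\ge1$. Call $i$ \emph{favorable} if $w(\sz_i)\ge Ki$ and
$\st_i\le\delta c_\delta w(\sz_i)\log\sz_i$. These events are independent, and their
probabilities have an infinite sum by Lemma \ref{giant}. So almost surely there are
infinitely many favorable indices.

At a favorable $i$, reveal the $\sz_i$ trees rooted at the exits of block $i$. Then wait for
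the next favorable index after these trees, and repeat. By Lemma \ref{forest}, almost
surely infinitely many of these trials satisfy \eqref{success} with $y=\sz_i$. This holds
simultaneously for all $K$.

Now suppose that $\T$ survives and $\liminf R_n\log n/n>0$. Consider a successful trial. Let
$[n_1,n_2]$ be the time interval of the first excursion from the root of block $i$. Then
$R_{n_1}\le1+\sum_{l<i}\sbb_l=O(i)$, and hence $n_1=O(i\log i)$, with a random constant that
does not depend on $K$. Since $\sR\ge c_\delta Ki$, for $K$ large enough we eventually have
$n_1\le\delta\sR\log\sR$. Also $\st_i\le\delta\sR\log\sR$. Therefore
\[
\sR\le R_{n_2}\le n_2+1,\qquad
n_2\le n_1+2\st_i+2\sT\le\Big(3\delta+\frac{1+\delta}{2\kappa}\Big)\sR\log\sR .
\]
Letting $\delta\downarrow0$ along a sequence gives $\limsup R_n\log n/n\ge2\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nostrong}]
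Let $Z_i$ be the number of vertices visited in the first excursion from $x^i$. By
\eqref{m2o} and recurrence, $\e[Z_1]=\sum_l\he_1[1/\eta_l]=\infty$. For positive i.i.d.\
variables with infinite mean, $\limsup_iZ_i/(Z_1+\dots+Z_{i-1})=\infty$ almost surely
(Kesten \cite{Kes}). Each of these excursions lies in a single interval $[T_{j-1},T_j]$, so
$\limsup_jR_{T_j}/R_{T_{j-1}}=\infty$. By Theorem \ref{main},
$\limsup_jT_j/T_{j-1}=\infty$. Proposition \ref{root} now gives the first claim, and Theorem
\ref{main} gives the second.
\end{proof}

\section{Lower bound for the return times: proof of Proposition \ref{root}}\label{sec3}

Let $\widetilde Y:=\sum_{|x|=1}V(x)_+e^{-V(x)}$. Under \eqref{H1}, $D_l$ converges almost
surely. Its limit is positive on survival if and only if \eqref{H2} holds and
$\E[\widetilde Y\log_+\widetilde Y]<\infty$; see \cite{BK}, \cite[Proposition A.3]{Aid} and
\cite[Theorem 1.1]{Ch15}. The second condition follows from the first, because
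\[
\widetilde Y\log_+\widetilde Y\le\widetilde Y\log_+Y+\widetilde Y^2/Y
\le Y(\log_+Y)^2+2\sum_{|x|=1}V(x)^2e^{-V(x)} .
\]
Also $\P(\inf_\T V<-\alpha)\le e^{-\alpha}$. We fix $\alpha>0$ and prove the proposition on
the event $\{\inf_\T V\ge-\alpha\}$.

\subsection{An estimate on the environment}

Let $\mathcal S=\mathcal S_\rho$ be the set of $x$ such that $V(y)\in[-\alpha,\rho]$ for all
$y\le x$. We show that, almost surely on our event,
\begin{equation}\label{Z}
\sigma^2\sum_{x\in\mathcal S}e^{-V(x)}\ge\rho\,(D_\infty-o(1)).
\end{equation}
Put $\varphi(u):=((u+\alpha)(\rho-u))_+$ and $k:=\lceil\sqrt\rho\,\rceil$. For
$x\in\mathcal S$ let
\[
\Psi_x:=\sum_{\pa y=x}e^{-V(y)}\varphi(V(y))\ind{\rk(y)\le e^{V(y)/2}} .
\]
Only children in $\mathcal S$ contribute to $\Psi_x$. Hence
\begin{equation}\label{tele}
\sum_{x\in\mathcal S,\,|x|\ge k}\big(e^{-V(x)}\varphi(V(x))-\Psi_x\big)
\ge\sum_{x\in\mathcal S,\,|x|=k}e^{-V(x)}\varphi(V(x)),
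\end{equation}
where all sums have finite mean by \eqref{rw2}.

Let $\overline\Psi_x$ be the conditional mean of $\Psi_x$ given the first $|x|$ generations.
We have $\E\varphi(u+S_1)\ge\varphi(u)-\sigma^2$ for $u\in[-\alpha,\rho]$, and
$\varphi(u)\le(\rho+\alpha)(u+\alpha)_+$. Therefore
\[
\overline\Psi_x\ge e^{-V(x)}\big(\varphi(V(x))-\sigma^2-(\rho+\alpha)\,\omega(V(x))\big),
\qquad \omega(u):=\he[2\log J+\alpha;\ u<2\log J-S_1].
\]
Consider the sum of $e^{-V(x)}\omega(V(x))$ over all $x$ whose ancestral line stays in
$[-\alpha,\infty)$. It does not depend on $\rho$, and it has finite mean by \eqref{rw1} and
\eqref{rank}. So its part over $|x|\ge k$ tends to $0$ almost surely.

By the Cauchy-Schwarz inequality with weights $\rk(y)^{-3/2}$,
\[
\Psi_x^2\le3\sum_{\pa y=x}e^{-V(y)}e^{-V(y)/4}\varphi(V(y))^2 .
\]
By orthogonality and \eqref{rw1}, the sum of $\Psi_x-\overline\Psi_x$ over $x\in\mathcal S$
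with $|x|\ge k$ has second moment at most $C\rho^2\sum_{l>k}l^{-3/2}\le C\rho^{7/4}$. As
$\rho$ is dyadic, this sum is $o(\rho)$ almost surely. The left side of \eqref{tele} is thus
at most $\sigma^2\sum_{\mathcal S}e^{-V}+o(\rho)$.

On our event, $\varphi(V(x))\ind{x\in\mathcal S}\ge(V(x)+\alpha)(\rho-\MV(x))$ for every $x$.
So the right side of \eqref{tele} is at least
\[
\rho D_k-\sum_{|x|=k}e^{-V(x)}(|V(x)|+\alpha)\MV(x).
\]
The last sum has mean $O(k)$ by Doob's inequality, so it is $o(\rho)$ almost surely. This
proves \eqref{Z}. By \eqref{rw2}, generations beyond $\rho^3$ contribute at most
$C\rho^2e^{-c\rho}$ in mean. Hence \eqref{Z} remains true for
$\mathcal S':=\mathcal S\cap\{|x|\le\rho^3\}$.

\subsection{From the environment to the walk}

Let $j$ be a power of $2$ and choose $\rho\in(\frac14\log j,\frac12\log j]$. For
$x\in\mathcal S'$ we have $H_x\le(\rho^3+1)e^{\rho-V(x)}$. By \eqref{moments} and
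Minkowski's inequality, the quenched variance of $\sum_{\mathcal S'}N_x(T_j)$ is at most
$2(\rho^3+1)e^\rho/j$ times its squared mean. This factor is summable in $j$. So almost
surely, for all large such $j$,
\[
T_j+1\ge2\sum_{x\in\mathcal S'}N_x(T_j)\ge j\sum_{x\in\mathcal S'}e^{-V(x)} .
\]
We conclude by \eqref{Z} and the monotonicity of $T_j$. \qed

\section{Almost invariance of $\mu$ and secondary results}\label{sec4}

\subsection{Proof of Lemma \ref{trunc}}

Proposition \ref{root} gives $N_\phi(\theta_m)=O(m/\log m)$. We may therefore fix integers
$\alpha,K$ and work on the event where $\inf_\T V\ge-\alpha$ and, for all large $r$, the
first $e^r$ descents occur before $T_{j_r}$, with $j_r:=\lceil Ke^r/r\rceil$. The sums in
the lemma increase with the local times. It thus suffices to bound them with
$N_x:=N_x(T_{j_r})$. Let
\[
\mathcal G_r:=\{x:\ V(y)\ge-\alpha\text{ and }\MV(y)-V(y)\le r\text{ for all }y\le x\}.
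\]

\emph{Confinement.} On our event, the first vertex $x$ of $\T\setminus\mathcal G_r$ that the
walk visits has $\pa x\in\mathcal G_r$, $V(x)\ge-\alpha$ and $\MV(x)>V(x)+r$. By
\eqref{geom} and \eqref{rw2}, the probability of visiting such a vertex before $T_{j_r}$ is
at most $Cj_re^{-r}/r\le C/r^2$. The probability of visiting generation $r^4$ of
$\mathcal G_r$ before $T_{j_r}$ is at most $Cj_re^{-cr^2}$. Both bounds are summable. So for
large $r$, all vertices of $\T$ visited before $T_{j_r}$ lie in
$\mathcal G_r\cap\{|x|\le r^4\}$.

\emph{Proof of \eqref{exc}.} For fixed $\rho$, let $O_i$ be the number of descents, in the
$i$-th excursion from $\phi$, into vertices $y$ with $\pa y\in\mathcal G_\rho$ and
$\rk(y)>e^{\eps\rho/2}$. These variables are i.i.d.\ under $\p^\en$. By \eqref{rw2},
$\e[O_1]\le C\rho\,\hp(\log J>\eps\rho/2)$. We apply \eqref{max} under $\p^\en$ and then
average:
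\[
\p\Big(\sup_j\frac{O_1+\dots+O_j}j>\frac\delta\rho\Big)
\le\frac C\delta\,\rho^2\,\hp(\log J>\eps\rho/2).
\]
By \eqref{rank}, this is summable over dyadic $\rho$. Hence, for large $\rho$ and
simultaneously for all $r\in(\rho/2,\rho]$, the sum in \eqref{exc} is at most $\delta j_r/r$.
Since $\delta$ is arbitrary, \eqref{exc} follows.

\emph{Proof of \eqref{top}.} We split $\mathcal G_r\cap\{|x|\le r^4\}$ into three classes.

First take the vertices with $V(x)\le2r^{1/4}$. For $r\in(\rho/2,\rho]$ they lie in
$\mathcal G_\rho\cap\{V\le2\rho^{1/4}\}$. By \eqref{rw1}, one excursion makes at most
$C\rho^{1/4}$ descents into this set on average. By \eqref{max} with $t=\rho^{1/2}$, the
class eventually contributes at most $j_r\rho^{1/2}=o(e^r)$.

Next take the vertices with $\MV(x)-V(x)\ge r-2r^{1/4}$. By \eqref{rw3}, their mean
contribution is at most $Cj_rr^{-1/2}\le Ce^rr^{-3/2}$. So it exceeds $e^rr^{-1/4}$ only
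finitely often.

For the remaining vertices, $j_re^{-V(x)}+2H_x\le Cr^4e^{r-2r^{1/4}}$. By \eqref{moments},
\[
\e^\en\big[N_x;\ \log N_x>r-\tfrac32r^{1/4}\big]\le Cj_re^{-V(x)}r^4e^{-r^{1/4}/2}.
\]
Since $\E\sum_{\mathcal G_r}e^{-V}\le Cr$, Markov's inequality and the Borel-Cantelli lemma
finish the proof. \qed

\subsection{Proof of Lemma \ref{balance}}

Put $B:=e^{r-r^{1/4}/2}$. Let $\mathcal H_r$ consist of the functions $h_s$ for integers
$1\le s\le r-r^{1/4}$ and the indicators $\mathbf 1_{\{k\}}$ for $k\le r$. These are at most
$2r$ functions, with values in $[0,r^2]$. For $h\in\mathcal H_r$ define
\[
\Phi_x(h):=\sum_{\pa y=x,\ N_y\ge1}N_yh(N_y)\ind{\rk(y)N_y\le B},\qquad
\widetilde Ph(k):=\he_k[h(\eta_1);\ J\eta_1\le B].
\]
For large $r$ we have the deterministic bound
\begin{equation}\label{Phi}
\Phi_x(h)\le r^2\sum_{i\le B}B/i\le r^3B .
\end{equation}
By \eqref{m2o}, $\e_k[\Phi_\phi(h)]=k\widetilde Ph(k)$.

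\subsubsection{A martingale in a forest}

Consider finitely many independent trees of laws $\p_{k_1},\p_{k_2},\dots$. Call this forest
\emph{bad} if the sum of all its types is at most $e^r$ and, for some $h\in\mathcal H_r$,
\[
\Big|\sum_x\big(\Phi_x(h)-N_x\widetilde Ph(N_x)\big)\Big|>e^r/r^2 .
\]
Reveal the families one at a time, and stop before the total type of the treated parents
would exceed $e^r$. The partial sums form a martingale. By \eqref{Phi}, its second moment is
at most $r^3B\cdot r^2e^r$. Chebyshev's inequality shows that, whatever the initial types,
the forest is bad with probability at most $2r^{10}e^{-r^{1/4}/2}$.

\subsubsection{Counting the bad times}

Fix $\en$, $z\in\T$ and $i\ge1$. Let $Q_{z,i}$ be the following law on types. The root has
type $i$. Given $N_x$, the children $y$ of $x$ have types
$\Pi(a_y\Gamma_{N_x})+\ind{y\le z}$, except that at $x=z$ we use $\Gamma_{N_z-1}$. We claim
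that, for every finitely supported configuration $\mathbf n$,
\begin{equation}\label{count}
\sum_m\p^\en\big(X_{\theta_m}=z,\ N_\phi(\theta_m)=i,\ (N_x(\theta_m))_x=\mathbf n\big)
=e^{-V(z)}Q_{z,i}(\mathbf n).
\end{equation}
Indeed, a path is determined by the ordered lists of its jumps out of each vertex. On a
tree, lists with the totals prescribed by $\mathbf n$ come from a path ending with a descent
into $z$ exactly when two conditions hold. The last jump out of each strict ancestor of $z$
leads towards $z$, and the last jump out of every other vertex, if there is one, leads to
its parent. A vertex $x\le z$ has $N_x-1$ jumps to its parent, and any other vertex has
$N_x$. Summing over the admissible orders gives the negative multinomial probabilities that
define $Q_{z,i}$. The only discrepancy is at a strict ancestor of $z$: its last jump, to a
child $y$, has $a_y$ times the probability of a jump to the parent. These factors multiply
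to $e^{-V(z)}$, which proves \eqref{count}.

Now average \eqref{count} over $\en$. Condition on the displacements and types of the
children of all $x\le z$. The weight $e^{-V(z)}$ is then fixed, and the vertices
$x\not\le z$ form a forest of independent trees with laws $\p_{k_1},\p_{k_2},\dots$.

Call $m\in(e^{r-1},e^r]$ bad if $|X_{\theta_m}|\le r^4$ and the forest
$\{x\not\le X_{\theta_m}\}$, with types $N_x(\theta_m)$, is bad. Sum over $i\le e^r$ and
$|z|\le r^4$, using $\E\sum_{|z|=l}e^{-V(z)}=1$. The mean number of bad $m$ is at most
$Ce^rr^{14}e^{-r^{1/4}/2}$. Almost surely there are thus at most $e^r/r$ of them for large
$r$. So the set $\mathcal M$ of integers that are not bad has density one.

\subsubsection{Proofs of \eqref{B1}--\eqref{B3}}

Let $m\in\mathcal M$ be large, so that $|X_{\theta_m}|\le r^4$. For all $h\in\mathcal H_r$,
\begin{equation}\label{good}
\Big|\sum_{x\not\le X_{\theta_m}}\Phi_x(h)-\mu(\widetilde Ph)\Big|\le e^r/r^2 .
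\end{equation}
The children of a vertex of the forest are in the forest, so the sum in \eqref{good} is at
most $\mu(h)$. Hence
\[
\mu(Ph-h)\le e^r/r^2+m\sup_k(Ph-\widetilde Ph)(k).
\]
For $h=\mathbf 1_{\{k\}}$ the supremum is at most $\hp(J>B/k)$, which is $o(r^{-2})$ by
\eqref{rank}. This gives \eqref{B3}.

For $h=h_s$, on the event $\{J\eta_1>B,\ \ell(\eta_1)<s\}$ we have
$\log J>(\log B-s)+(s-\ell(\eta_1))$. So the supremum is at most
\[
\he\big[(s\wedge\log J)^2;\ \log J>\log B-s\big].
\]
If $s\ge r/2$, this is at most $\he[(\log J)^2;\log J>r^{1/4}/2]=o(1)$. If $s<r/2$, it is at
most $s^2\hp(\log J>r/3)=o(s^2/r^2)$. In both cases it is $o(s/r)$, which gives \eqref{B1}.

Finally let $s=\lfloor(1-\eps)r\rfloor$. By \eqref{exc}, the vertices of rank above
$e^{\eps r/2}$ contribute $o(m)$ to $\mu(h_s)$. Any other vertex $y$ with $h_s(N_y)>0$
satisfies $\rk(y)N_y\le e^{s+\eps r/2}\le B$, so it is counted in $\Phi_{\pa y}(h_s)$. We use
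\eqref{good} for parents in the forest and \eqref{Phi} for the others:
\[
\mu(h_s)\le o(m)+\mu(Ph_s)+e^r/r^2+(r^4+1)r^3B .
\]
This is \eqref{B2}. \qed

\section{Large blocks: proofs of Lemmas \ref{forest} and \ref{giant}}\label{sec5}

Let $\st(s)$ be the part of $\st$ coming from the vertices $x$ with $\ell(N_y)\le s$ for all
$y\le x$. By \eqref{m2o},
\begin{equation}\label{ts}
\e_k[\st(s)]=k\,\he_k[\zeta_s],\qquad \p_k(\exists x:\ \ell(N_x)>s)\le ke^{1-s}.
\end{equation}
For the second bound, consider the first vertices with $\ell>s$ along each line of descent.
Their total type has mean at most $k$, and each has type at least $e^{s-1}$.

\subsection{Proof of Lemma \ref{forest}}

The forest consists of the first $\tau$ blocks of an i.i.d.\ sequence, where $\tau\ge y$ is
the first time at which $\sum_{i\le\tau}(\sz_i-1)=-y$. We have
$\e_1[\sz\wedge y]\ge1-\chi(y)$ and $\e_1[(\sz\wedge y)^2]\le y\chi(y)$. Kolmogorov's
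inequality therefore gives $\p(\tau\le\beta w(y))\le4\beta$ for $\beta\le1/2$. Also
$\sR\ge\tau\ge y$. By \eqref{blockmeans} and the strong law of large numbers,
$\sR/\tau\to2\kappa/\nu(1)$ in probability.

Let $s:=\log y+\log\log y$. By \eqref{ts}, $\sT=\sum_{i\le\tau}\st_i(s)$ with probability
tending to $1$. By \eqref{max} and Lemma \ref{chain}(iv), with probability at least
$\delta/(2+\delta)$,
\[
\sum_{i\le\tau}\st_i(s)\le(1+\delta/2)\,\tau\,\he_1[\zeta_s]
\le(1+\delta/2+o(1))\,\frac{\tau\log y}{2\nu(1)} .
\]
It remains to choose $\beta$ with $4\beta<\delta/(2+\delta)$. \qed

\subsection{Proof of Lemma \ref{giant}}

By \eqref{m2o}, $\e_1[\sz F]=\he_1[F]$ for every function $F\ge0$ of the block, the spine
being stopped at $\zeta$. So we must show that
\begin{equation}\label{goal}
\he_1\big[1/\chi(\sz);\ \st\le\delta w(\sz)\log\sz\big]=\infty .
\end{equation}
Let $p(u):=\hp(\log Y>u)$. The failure of \eqref{H2} means that
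$\sum_\rho\rho^2p(\rho)=\infty$. Put
\[
L=L_\rho:=\min\big(\rho/4,\ p(\rho/2)^{-1/2}\big),
\]
which tends to infinity. Call step $l$ \emph{large} if $\log Y_{w_l}>\rho/2$, and let $\sm_l$
be the sum of the types of the children of $w_l$. Below, $\eps>0$ is small and fixed, and
$\rho\ge\rho_0(\eps)$. The constants $c,C$ do not depend on $\eps$.

\emph{Step 1: an upper bound for $\chi$.} Let $\mathcal A$ be the event that $\zeta_L=\zeta$
and that no step $l<\zeta$ is large. If $\ell(\eta_l)\le L$ and step $l$ is not large, the
conditional mean $1+(\eta_l+1)Y_{w_l}$ of $\sm_l$ is at most $3e^{3\rho/4}$. Lemma
\ref{chain}(iv) and the bound $L^2p(\rho/2)\le1$ give, for all $k$,
\begin{equation}\label{calm}
\hp_k(\mathcal A^c)\le C\frac{1+\ell(k)}L,\qquad
\he_k\Big[\sum_{l<\zeta}\sm_l;\ \mathcal A\Big]\le C\rho^2e^{3\rho/4}.
\end{equation}
Given the spine and its children, $\sz$ has mean at most $\sum_{l<\zeta}\sm_l$, by
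\eqref{blockmeans}. Therefore
\begin{equation}\label{chi}
\chi(e^\rho)=\he_1[\min(1,\sz e^{-\rho})]\le C/L .
\end{equation}

\emph{Step 2: one large family.} Let $\bar A_x:=Y_x^{-1}\sum_{\pa y=x}a_y|A(y)|$, and let $g$
be the first large step. Define
\begin{align*}
G&:=\{g<\zeta_{\eps L},\ 2\rho<\log Y_{w_g}\le4\rho,\ \bar A_{w_g}\le\eps L\},\\
\beta_\rho&:=\hp(2\rho<\log Y\le4\rho,\ \bar A_\phi\le\eps L).
\end{align*}
Then $\hp_1(G)=\beta_\rho\sum_l\hp_1(l<\zeta_{\eps L},\ g\ge l)$. By Lemma \ref{chain}(iv),
\[
\sup_k\he_k[\zeta_{\eps L}]\le C\eps^2L^2,\qquad
\hp_1(g<\zeta_{\eps L})\le C\eps L\,p(\rho/2).
\]
By the Markov property at time $g+1$, for small $\eps$ we get
\begin{equation}\label{G}
\hp_1(G)\ge\beta_\rho\,(c\eps L-C\eps^3L)\ge c\eps L\beta_\rho .
\end{equation}
In the same way, the Markov property at time $l+1$ gives
\begin{equation}\label{before}
\he_1\Big[\sum_{l<g}\sm_l;\ G\Big]
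\le3e^{3\rho/4}\,\he_1[\zeta_{\eps L}]\cdot CL^2\beta_\rho
\le C\rho^2e^{3\rho/4}\,\hp_1(G).
\end{equation}

\emph{Step 3: the block on the event $G$.} Let $\mathcal F$ contain the spine and its
siblings up to generation $g$, together with the displacements of the children of $w_g$. It
contains neither the types of these children nor the choice of $w_{g+1}$. On $G$, put
$M:=\eta_gY_{w_g}\in[e^{2\rho},e^{17\rho/4}]$.

Given $\mathcal F$, the number of exits below $w_g$ has the size-biased version of a law of
mean $M$. So $\hp_1(\sz<M/10\mid\mathcal F)\le1/10$.

By Lemma \ref{chain}(ii), $\he_1[1+\ell(\eta_{g+1})\mid\mathcal F]\le C\eps L$. Let
$\mathcal A'$ be the event that $\eta_{g+1}=1$ or that the spine from time $g+1$ on satisfies
$\mathcal A$. By \eqref{calm}, $\hp_1(\mathcal A'\mid\mathcal F)\ge1-C\eps$. By \eqref{calm},
\eqref{before} and Markov's inequality, outside an event of probability $o(1)$ given $G$, we
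have on $\mathcal A'$
\[
\sum_{l<\zeta,\ l\ne g}\sm_l\le e^\rho,\qquad \sm_g\le e^{5\rho}.
\]
The spine itself then contributes at most $3e^\rho$ to $\st$. Its siblings of type $k\ge2$
start independent blocks of law $\p_k$. By \eqref{ts}, except with probability $o(1)$, each of
these blocks has $\st=\st(6\rho)$. By \eqref{ts} and Lemma \ref{chain}(iv),
\[
\e_k[\st(6\rho)]\le C\rho\,k(1+\ell(k)).
\]
The blocks attached at steps $l\ne g$ thus contribute at most $C\rho^2e^\rho$ in conditional
mean. For a child $y$ of $w_g$ off the spine, size-biasing and Lemma \ref{chain}(ii) show that
$N_y(1+\ell(N_y))$ has conditional mean at most
\[
(\eta_g+1)\,a_y\,\big(C+\ell(\eta_g)+|A(y)|\big).
\]
The sum of these bounds over $y$ is at most $C\eps LM$. By Markov's inequality, for small
$\eps$ and with probability at least $1/2$ given $G$, the event $\mathcal A'$ holds and
\[
\sz\ge M/10\ge e^\rho,\qquad \st\le C\eps L\rho M .
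\]
By \eqref{chi} we then have $1/\chi(\sz)\ge L/C$ and $\st\le C\eps\,w(\sz)\log\sz$. Choose
$\eps$ so that also $C\eps\le\delta$.

On $G\cap\mathcal A'$ we have $\max_{l<\zeta}\log Y_{w_l}\in(2\rho,4\rho]$, so these events
are disjoint for different $\rho$. By \eqref{G}, the left side of \eqref{goal} is at least
$c\eps\sum_{\rho\ge\rho_0}L_\rho^2\beta_\rho$.

\emph{Step 4: this series diverges.} By Jensen's inequality,
$\he[\bar A_\phi^2]\le\sigma^2$. Hence
\[
\sum_\rho L_\rho^2\,\hp(2\rho<\log Y\le4\rho,\ \bar A_\phi>\eps L_\rho)\le\sigma^2/\eps^2 .
\]
It remains to prove that $\sum_\rho L_\rho^2(p(2\rho)-p(4\rho))=\infty$. Write
\[
p_i:=p(2^i),\qquad u_i:=4^{-i}+p_i,\qquad e_i:=(p_{i+2}-p_{i+3})/u_i .
\]
For $\rho=2^{i+1}$ we have $L_\rho^{-2}\le4u_i$, so it is enough to show that
$\sum e_i=\infty$. Suppose not. Choose $I$ with $\sum_{k\ge I}e_k<1/50$ and put
$\Sigma_n:=\sum_{k=I}^{n+2}4^kp_k$ for $n\ge I$. We have $p_{i+2}=\sum_{k\ge i}e_ku_k$, and
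$4^{k\wedge n}u_k\le1+\Sigma_n$ for $k\ge I$. Thus
\[
\Sigma_n-4^Ip_I-4^{I+1}p_{I+1}\le\frac{64}3\sum_{k\ge I}e_k\,4^{k\wedge n}u_k
\le\frac{1+\Sigma_n}2 .
\]
So $\Sigma_n$ is bounded, which contradicts $\sum_k4^kp_k=\infty$. \qed

\appendix
\section{Appendix}

\subsection{The kernel $P$ and the value of $\kappa$}\label{A1}

\begin{proof}[Proof of Lemma \ref{chain}]
(i) Let $\gamma_0$ be Euler's constant and $I(t):=\int_t^\infty e^{-u}\,du/u$, so that
$0<I(t)\le\log(1+1/t)$. We have
\[
\E\,\ell(1+\Pi(t))=\int_0^t\frac{1-e^{-u}}u\,du=\log t+\gamma_0+I(t),\qquad
\E\log\Gamma_{k+1}=\ell(k+1)-\gamma_0 .
\]
Since $\E S_1=0$, it follows that $d(k)=1/k+\E\,I(e^{-S_1}\Gamma_{k+1})$. By Jensen's
inequality and $\E[1/\Gamma_{k+1}]=1/k$, we may take
$\gamma(s):=e^{1-s}+\E\log(1+e^{S_1+1-s})$. This function is integrable because
$\E S_1^2<\infty$.

(ii) We have $e^{|\Delta|}\le e(\eta_1/k+k/\eta_1)$, and
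\[
\he_k[\eta_1/k\mid S_1]\le1+2e^{-S_1},\qquad \he_k[k/\eta_1\mid S_1]\le e^{S_1}.
\]
This proves the first bound. Thus $(|\Delta|-|S_1|)_+$ has a bounded exponential moment,
which gives uniform integrability. The convergence in law follows from the law of large
numbers.

(iii) All transition probabilities are positive. Define $U(0):=0$,
$U'(s):=1+C_0\int_s^\infty\gamma$ and $u:=U\circ\ell$, so that $\ell\le u\le C\ell$. As
$\gamma$ is decreasing, for $s=\ell(k)$,
\[
U(s+\Delta)\le U(s)+U'(s)\Delta-\tfrac12C_0\gamma(s)\Delta^2\ind{\Delta<0}.
\]
Choose $C_0$ with $C_0\E[S_1^2;S_1>0]>6$. By (i) and (ii), for large $k$ we have
$Pu-u\le2d-3\gamma\circ\ell\le-d$. Foster's criterion gives recurrence. The mean number of
visits to a fixed finite set before $\zeta$ is bounded uniformly in the starting point. So,
for every stopping time $\tau\le\zeta$,
\begin{equation}\label{lyap}
\he_k\Big[\ell(\eta_\tau)+\sum_{l<\tau}d(\eta_l)\Big]\le C(1+\ell(k)).
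\end{equation}
In particular $\nu(d)/\nu(1)=\he_1\sum_{l<\zeta}d(\eta_l)$ is finite.

Let $\kappa':=\frac12\sum_i\nu(i)/i$. By (i), $\kappa'<\nu(d)/2=\sigma^2/4$. By \eqref{geom}
and \eqref{m2o}, under $\hp_1$ and given $(S_i)$, the variable $\eta_l$ is a size-biased
geometric variable:
\[
\hp_1(\eta_l=k\mid S)=kH^{-2}(1-1/H)^{k-1},\qquad H:=\sum_{i\le l}e^{S_i-S_l}.
\]
So $\eta_l$ and $1/\eta_l$ have conditional means $2H-1$ and $1/H$. By time reversal,
\[
\he_1[1/\eta_l]=f_l:=\E\Big[\Big(\sum_{i=0}^le^{-S_i}\Big)^{-1}\Big].
\]
Jensen's inequality, applied to $\eta_l$ and to $1/\eta_l$, and the invariance principle give
\[
\sum_{i<l}\he_1[d(\eta_i)]=\he_1[\ell(\eta_l)]=\E\log H+O(1)\sim\sigma\sqrt{2l/\pi}.
\]
The ratio $\sum_{i<l}P^i(1,k)/\sum_{i<l}P^i(1,1)$ tends to $\nu(k)/\nu(1)$ by Doeblin's ratio
limit theorem. It is at most this limit, by the last-exit decomposition. By dominated
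convergence,
\[
\sum_{i<l}f_i\sim\frac{2\kappa'}{\sigma^2/2}\,\sigma\sqrt{2l/\pi}.
\]
As $f_l$ is decreasing, $\sqrt l\,f_l\to(\kappa'/\sigma)\sqrt{8/\pi}$. This says that
$\kappa=\kappa'$.

(iv) The first bound follows from \eqref{lyap} with $\tau=\zeta_s$. Next let
$s':=(1+\delta)s$ and $f:=(\ell\,(s'-\ell))_+$. For $\ell(k)\le s$,
\[
Pf(k)-f(k)\le s'd(k)-v(k)+(1+1/\delta)\,\he_k[\Delta^2;\Delta>\delta s].
\]
By (ii), for large $s$ this is at most $s'd(k)-(\sigma^2-\delta)$, up to a bounded term
supported on a finite set depending only on $\delta$. Optional stopping gives
\[
(\sigma^2-\delta)\,\he_k[\zeta_s]
\le s'\Big(\ell(k)+\he_k\sum_{l<\zeta}d(\eta_l)\Big)+C_\delta .
\]
With \eqref{lyap}, this proves the second bound. For $k=1$ the bracket equals
$\sigma^2/(2\nu(1))$, which proves the asymptotic bound.

Finally, $\he_1[\ell(\eta_{\zeta_s})]=\he_1\sum_{l<\zeta_s}d(\eta_l)\ge d(1)>1$, and
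$\ell(\eta_{\zeta_s})$ is either $0$ or larger than $s$. Since $P\ell^2-\ell^2=2\ell d+v$ is
bounded by (i) and (ii), we get
$s\le\he_1[\ell(\eta_{\zeta_s})^2]\le C\,\he_1[\zeta_s]$.
\end{proof}

\begin{proof}[Proof of Remark \ref{example}]
Here $a_y$ has the law of $\Gamma_1/\Gamma_3'$, and $e^{-S_1}$ has the law of
$\Gamma_2/\Gamma_2'$, with independent numerators and denominators. Hence \eqref{H1} and
\eqref{H2} hold. With $\nu_0(k):=k/((k+1)(k+2))$, a beta integral gives
\[
\nu_0(k)P(k,k')=\frac{6kk'\,(k+k'-1)!}{(k+k'+3)!}.
\]
This is symmetric, so $\nu_0$ is invariant and $\nu_0(Ph_s-h_s)=0$. We have
$\nu_0(k)\sim1/k$, and $\he_k[e^{|\Delta|}]$ is bounded. Hence $\nu_0(q_s)\sim\sigma^2s$.
Dividing \eqref{taylor} by $s$ and letting $s\to\infty$ gives $\nu_0(d)=\sigma^2/2$. So
$\nu=\nu_0$ and $\kappa=\frac12\sum_k1/((k+1)(k+2))=1/4$.
\end{proof}

\subsection{Results on one-dimensional random walks}

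Fix $\alpha>0$; the constants below may depend on it. Let $\MS_l:=\max_{0\le i\le l}S_i$ and
\[
\tau^-:=\min\{l:S_l<-\alpha\},\qquad \tau_r:=\min\{l:\MS_l-S_l>r\}.
\]
For centered walks with finite variance, \cite[Section 2.2]{AS} gives
$\P(\tau^->l)\le Cl^{-1/2}$ and, for $l\ge1$ and $u\ge0$,
\begin{equation}\label{rw1}
\E[e^{-S_l/8};\ \tau^->l]\le Cl^{-3/2},\qquad
\sum_{i\ge0}\P(\tau^->i,\ S_i\le u)\le C(1+u).
\end{equation}

\begin{lem}
There is $u_0$ such that, for $u_0\le u\le r/2$,
\begin{gather}
\P(\tau_r>l)\le Ce^{-cl/r^2},\qquad \P(\tau_r<\tau^-)\le C/r,\qquad
\E[\tau_r\wedge\tau^-]\le Cr,\label{rw2}\\
\E\,\#\{l<\tau_r\wedge\tau^-:\ \MS_l-S_l\ge r-u\}\le Cu^2/r .\label{rw3}
\end{gather}
\end{lem}

\begin{proof}
By the central limit theorem, for $u\ge u_0$ the walk drops by more than $u$ in
$\lceil u^2\rceil$ steps with probability at least $c$. Taking $u=r$ gives the first bound.

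On $\{\tau_r<\tau^-\}$, the walk exceeds $r-\alpha$ before $\tau^-$. This has probability at
most $C/r$, by optional stopping and $\E|S_{\tau^-}|<\infty$.

Splitting the path at time $l/2$ gives
$\P(\tau_r\wedge\tau^->l)\le Cl^{-1/2}e^{-cl/r^2}$. Summing over $l$ gives the third bound.

For \eqref{rw3}, the set of times being counted is nonempty with probability at most $C/r$,
as in the second bound. From any such time, $\tau_r$ occurs within $\lceil u^2\rceil$ steps
with probability at least $c$. So, given that the set is nonempty, its mean size is at most
$Cu^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aid} E. A\"id\'ekon. Convergence in law of the minimum of a branching random walk.
\emph{Ann. Probab.} 41 (2013).
\bibitem{AdR} E. A\"id\'ekon and L. de Raph\'elis. Scaling limit of the recurrent biased
random walk on a Galton-Watson tree. \emph{Probab. Theory Related Fields} 169 (2017).
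\bibitem{AS} E. A\"id\'ekon and Z. Shi. The Seneta-Heyde scaling for the branching random
walk. \emph{Ann. Probab.} 42 (2014), 959--993.
\bibitem{AC} P. Andreoletti and X. Chen. Range and critical generations of a random walk on
Galton-Watson trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 466--513.
\bibitem{AD} P. Andreoletti and R. Diel. The heavy range of randomly biased walks on trees.
\emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{AK} P. Andreoletti and A. Kagan. Generalized range of slow random walks on trees.
arXiv:2111.05029.
\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching.
\emph{Adv. in Appl. Probab.} 36 (2004), 544--581.
\bibitem{Ch15} X. Chen. A necessary and sufficient condition for the nontrivial limit of the
derivative martingale in a branching random walk. \emph{Adv. in Appl. Probab.} 47 (2015).
\bibitem{Ch22} X. Chen. Heavy range of the randomly biased walk on Galton-Watson trees in the
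slow movement regime. arXiv:2009.13866.
\bibitem{FHS} G. Faraud, Y. Hu and Z. Shi. Almost sure convergence for stochastically biased
random walks on trees. \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{HS} Y. Hu and Z. Shi. The slow regime of randomly biased walks on trees.
\emph{Ann. Probab.} 44 (2016), 3893--3933.
\bibitem{Kes} H. Kesten. Solution to Problem 5716. \emph{Amer. Math. Monthly} 78 (1971).
\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random
environment. \emph{Compositio Math.} 30 (1975).
\bibitem{Koz} M. V. Kozlov. On the asymptotic behavior of the probability of non-extinction
for critical branching processes in a random environment. \emph{Theory Probab. Appl.} 21
(1976).
\bibitem{Ly} R. Lyons. A simple path to Biggins' martingale convergence for branching random
walk. In \emph{Classical and Modern Branching Processes}, Springer, 1997.
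\bibitem{LP} R. Lyons and R. Pemantle. Random walk in a random environment and first-passage
percolation on trees. \emph{Ann. Probab.} 20 (1992).
\bibitem{dR} L. de Raph\'elis. Scaling limit of the subdiffusive random walk on a
Galton-Watson tree in random environment. arXiv:1608.07061.
\end{thebibliography}
\end{document}
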